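\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Correction of Multidimensional Bursts\\ by Projection and Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Etzion and Yaakobi on binary
codes which correct an error confined to a $D$-dimensional box of
volume $B$. We also show that the component codes assumed in that
theorem can be replaced by elementary ones. There are three results.
\begin{enumerate}
\item The theorem follows from a one-paragraph lemma on the
projections of an error. The proof places no redundancy bits, has no
case analysis, and does not need $B$ to be odd.

\item Burst-locator codes of asymptotically full length exist for
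every burst length. They are built from Lagrange interpolation and a
Gray code, whereas the known component codes depend on Weil's bound.

\item Consequently, every array with sufficiently long sides has a
code with excess redundancy at most $B+D$. For infinitely many sizes,
in every dimension $D\geq 2$, the excess redundancy is $B$ and no
linear code does better.
\end{enumerate}
\end{abstract}

\section{Introduction}
\label{sec:intro}

When data are stored in a $D$-dimensional array, one physical fault
tends to corrupt a group of neighboring bits. A common model for such
a fault is a {\it box-error}: a binary array, possibly zero, whose
support lies in a translate of a $b_1\times\cdots\times b_D$ box. We
write $B=b_1\cdots b_D$ for the volume of the box and
$N=n_1\cdots n_D$ for the volume of the array. Logarithms are to base
2. A linear code corrects a box-error if and only if distinct
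box-errors have distinct syndromes. Hence, in a large array, its
redundancy $r$ is at least about $\log N+B-1$, and codes are compared
by their {\it excess redundancy} $r-\lceil\log N\rceil$.

The main theorem of Etzion and Yaakobi~\cite[Theorem~4]{EtYa} combines
$D$ one-dimensional component codes into a code with excess redundancy
at most
\begin{equation}
\label{eq:EY}
B+\lceil\log (b_1B^{D-2})\rceil+1,
\end{equation}
provided that $B$ is odd. Two layers of work stand behind these codes.
The first is the passage from one dimension to $D$ dimensions. It is
made by describing an encoder and a decoder, with three sets of
redundancy bits placed in the array and an analysis of the errors
which hit them. The second is the existence of the component codes,
which is taken from~\cite{AMOT,Abd88} and rests on Weil's estimates
for character sums.

Our aim is to simplify both layers. For the first, we follow the
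individual erroneous bits instead of the box which contains them. Each
of these bits is identified by its position modulo
$(b_1,\ldots,b_D)$, and each component code supplies one of its
coordinates. This proves the theorem for all of its parameters. For
the second, we let the syndrome be a polynomial. The decoder evaluates
it at a point chosen according to the pattern of the error, so that
every pattern can be given a check of its own. This removes the
assumptions of the theorem for large arrays, and it improves
on~(\ref{eq:EY}).

Section~\ref{sec:known} recalls the earlier work and fixes the
definitions. Section~\ref{sec:proj} contains the complete proof of the
theorem, as well as that of the coloring theorem of~\cite{EtYa}. In
Section~\ref{sec:interp} we construct the new component codes, and in
Section~\ref{sec:large} we apply them. Section~\ref{sec:conclusion}
closes with some open problems. No result from the literature is used
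in the proofs.

\section{Known Constructions}
\label{sec:known}

The following works are the closest to ours.

\begin{itemize}
\item Abdel-Ghaffar, McEliece, Odlyzko, and van Tilborg~\cite{AMOT}
proved that optimum binary cyclic $b$-burst-correcting codes exist for
every $b$. Abdel-Ghaffar extended this to GF($q$)~\cite{Abd88}. He
also found two-dimensional codes with excess redundancy $B$ for
special array sizes~\cite{Abd86}.

\item Breitbach, Bossert, Zyablov, and Sidorenko~\cite{BBZS} corrected
a rectangular error by applying one component code to parities taken
along the rows, and another to parities taken along the columns.
Similar component codes appear in~\cite{RoSe}. The division of the
decoding into finding a pattern and finding its location goes back to
Fire~\cite{Fire}, and is developed for arrays in~\cite{AMT}.

\item Etzion and Yaakobi~\cite{EtYa} observed that all the component
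codes but one need only locate a burst. They derived such locators
from~\cite{AMOT} for odd burst lengths, and treated even $B$ by a
separate system of colorings.
\end{itemize}

The later papers~\cite{YaEt,BES} deal with small clusters and with
clusters of limited weight. It is noted in~\cite{YaEt} that locators
were available only for odd burst lengths, and that no extension of
the optimal codes of~\cite{Abd86} beyond two dimensions was known.

We describe component codes by their syndrome maps. Consider words of
length $n$ whose symbols belong to $\F_2^w$, with positions numbered
from 0. A {\it $b$-burst} is a word whose nonzero symbols lie within
$b$ consecutive positions. Its {\it fold} is the word of length $b$
whose $i$-th symbol is the sum of the symbols in the positions
congruent to $i$ modulo $b$. Thus, the fold shows the burst up to a
cyclic shift. An $\F_2$-linear map $L:(\F_2^w)^n\to\F_2^m$ is said to
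have {\it length} $n$ and $m$ {\it checks}. It is called

\begin{itemize}
\item a {\it $(b,w)$-corrector} if distinct $b$-bursts have distinct
images;

\item a {\it $(b,w)$-locator} if distinct $b$-bursts with the same
fold have distinct images.
\end{itemize}

The parity-check matrix of a binary $b$-burst-locator code
of~\cite{EtYa} is a $(b,1)$-locator. Both kinds of maps can be
shortened, and the following facts are immediate.

\begin{itemize}
\item ({\bf f.1}) A parity-check matrix of a $b$-burst-correcting code
over GF($2^w$) with redundancy $r$ is a $(b,w)$-corrector with $rw$
checks.

\item ({\bf f.2}) A $(bw,1)$-locator of length $n$ gives a
$(b,w)$-locator of length $\lfloor n/w\rfloor$ with the same checks:
write each symbol as $w$ consecutive bits.

\item ({\bf f.3}) A $(b,w)$-locator becomes a $(b,w)$-corrector when
the $bw$ bits of the fold are appended to its checks.
\end{itemize}

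\section{Construction by Projections}
\label{sec:proj}

As in~\cite{EtYa}, we assume that $D\geq2$ and $b_j\geq2$ for all $j$.
Let $w_j=B/b_j$.

\subsection{Box-errors}

The {\it class} of a position $x=(x_1,\ldots,x_D)$, $0\leq x_j<n_j$,
is $(x_1\bmod b_1,\ldots,x_D\bmod b_D)$. The $j$-th {\it projection}
$\pi_je$ of a binary array $e$ is a word of length $n_j$ over
$\F_2^{w_j}$. To form it, add each bit $e_x$ into symbol number $x_j$,
at the bit indexed by $(x_i\bmod b_i)_{i\neq j}$. In other words,
$\pi_j$ retains the class and the $j$-th coordinate of a position, and
forgets the rest.

\begin{lemma}
\label{lem:proj}
Let $L_1$ be a $(b_1,w_1)$-corrector of length $n_1$, and for
$2\leq j\leq D$ let $L_j$ be a $(b_j,w_j)$-locator of length $n_j$.
Then a box-error $e$ is determined by
\begin{equation}
\label{eq:syndrome}
(L_1\pi_1e,\ L_2\pi_2e,\ \ldots,\ L_D\pi_De).
\end{equation}
Hence, the kernel of this linear map is a code which corrects a
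box-error, and its redundancy is at most the total number of checks.
\end{lemma}

\begin{proof}
A box-error has at most one erroneous position in each class, so
nothing cancels in a projection. Thus $\pi_je$ is a $b_j$-burst which
lists the class and the $j$-th coordinate of every erroneous position,
and its fold lists the classes alone. The corrector $L_1$ determines
$\pi_1e$, hence the erroneous classes, and hence the fold of every
$\pi_je$. The locator $L_j$ then determines $\pi_je$. For each
erroneous class we now know all $D$ coordinates of its erroneous
position.
\end{proof}

Only a computation separates this lemma from the theorem of Etzion and
Yaakobi.

\begin{theorem}
\label{thm:main}
Suppose that there exist a linear $b_1$-burst-correcting code over
GF($2^{w_1}$) with redundancy $r_1$ and length
$$
n_1=\frac{2^{w_1(r_1-b_1+1)}-1}{2^{w_1}-1},
$$
and, for $2\leq j\leq D$, a $(B,1)$-locator of length $2^{m_j}-1$ with
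$m_j>B$ checks. Let $n_j=\lfloor(2^{m_j}-1)/w_j\rfloor$ for $j\geq2$.
Then there is a binary linear $n_1\times\cdots\times n_D$ code which
corrects a box-error, with redundancy at most
$$
r=r_1w_1+\sum_{j=2}^Dm_j\leq
\lceil\log N\rceil+B+\lceil\log (b_1B^{D-2})\rceil .
$$
\end{theorem}

\begin{proof}
The code is given by (f.1), (f.2), and Lemma~\ref{lem:proj}. For the
inequality, note that $2^{r_1w_1-B}\leq n_1$, that
$2^{m_j}\leq w_j(n_j+1)$, and that $w_2\cdots w_D=b_1B^{D-2}$.
Therefore,
$$
2^{r-B}\leq N\,b_1B^{D-2}\prod_{j=2}^D\Bigl(1+\frac1{n_j}\Bigr).
$$
Since $2^{m_j}-1\geq B^2\geq 2Bw_j$, we have $n_j\geq2B\geq2D$. So the
product is at most $\exp(1/2)<2$, and the integer $r-B$ is less than
$\log N+\log(b_1B^{D-2})+1$.
\end{proof}

\noindent{\bf Remark 1:} Theorem~\ref{thm:main}
is~\cite[Theorem~4]{EtYa} without the assumption that $B$ is odd, and
with one redundancy bit less. The inequality $m_j>B$ is used there as
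well. The component codes and their arrangement are those
of~\cite{EtYa}, and Section~VIII of that paper already indicates that
a parity-check description saves the extra bit. What is ours in this
section is the argument by classes, which replaces the encoding and
decoding procedures.

\noindent{\bf Remark 2:} In the statement of~\cite[Theorem~4]{EtYa},
the denominator of $n_j$ is printed as $b_j$. Its proof and its
two-dimensional case~\cite[Theorem~3]{EtYa} both have $w_j$, as above.
With $b_j$, the stated inequality fails when $D=2$ and $b_2$ is much
larger than $b_1$. For large parameters, Section~\ref{sec:large} gives
codes of both sizes with the redundancy stated in~\cite{EtYa}.

\subsection{Colorings}

The same reasoning applies to other shapes, with the first color of a
position in the role of its class. Let a finite set of positions be
given, some of whose subsets are called {\it clusters}. Suppose that
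for $1\leq j\leq D$ every position has a $j$-th color in
$\{0,\ldots,n_j-1\}$, and that the following conditions
of~\cite{EtYa} hold for some integers $\beta_1,\ldots,\beta_D$.

\begin{itemize}
\item ({\bf p.1}) The $j$-th colors in a cluster are distinct and lie
within $\beta_j$ consecutive integers.

\item ({\bf p.2}) No two positions agree in all $D$ colors.

\item ({\bf p.3}) The first color of a position determines its $j$-th
color modulo $\beta_j$, for every $j$.
\end{itemize}

\begin{theorem}[{\cite[Theorem~5]{EtYa}}]
\label{thm:color}
Given a $(\beta_1,1)$-corrector of length $n_1$ and
$(\beta_j,1)$-locators of lengths $n_j$, $2\leq j\leq D$, there is a
linear code which corrects every error contained in a cluster. Its
redundancy is at most the total number of checks.
\end{theorem}

\begin{proof}
Let bit $k$ of $\pi_je$ be the sum of the bits of $e$ whose $j$-th
color is $k$, and use the syndrome~(\ref{eq:syndrome}). By (p.1),
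$\pi_je$ is a $\beta_j$-burst which lists the $j$-th colors of the
erroneous positions. The corrector gives their first colors. By (p.3),
these give the fold of $\pi_je$, so the locator gives $\pi_je$. This
burst has at most one nonzero bit in each residue class modulo
$\beta_j$, so each first color is matched with a unique $j$-th color.
Now (p.2) identifies the positions.
\end{proof}

\section{Locators by Interpolation}
\label{sec:interp}

We now construct a $(b,w)$-locator with $m$ checks and length close to
$2^m$, for any $b,w\geq1$. If the fold $a$ of the burst were known to
the designer, this would be easy. We therefore take polynomials as
syndromes, and reserve the value at the point $a$ for the bursts whose
fold is $a$. This yields a short cyclic sequence of checks. A long one
is obtained by repeating it, each time with an added term which
vanishes at $a$.

Chaining modified copies of a short parity-check matrix is also the
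method behind the perfect 2-burst-correcting codes
of~\cite{Etz01,Etz26}, and it resembles the joining of cycles into a
de Bruijn sequence. We have not seen the evaluation at the fold used
before.

\subsection{The syndromes}

Let $B=bw$, let $A=(\F_2^w)^b$, and fix $0<\eps<1$. Write
$m=2^B\ell+h$ with $B\leq h<B+2^B$. For all sufficiently large $m$ we
have
\begin{equation}
\label{eq:large}
2^{B+2}b^2m\leq\eps\,2^\ell ,
\end{equation}
and we assume this from now on. In particular $\ell\geq B$. Identify
$A$ with an additive subgroup of $\K=\text{GF}(2^\ell)$, and also with
one of $\K'=\text{GF}(2^h)$. The space of syndromes is
$$
V=\{(f,y)\ :\ f\in\K[X],\ \deg f<2^B,\ y\in\K'\},
$$
which has dimension $m$ over $\F_2$. The entry $y$ serves only to make
every large $m$ available. For $z=(f,y)$ we write $z(a)$ for $f(a)$.

Let $Z\subset V$ be the subspace in which $\deg f<2^B-1$. Its
dimension is $J=m-\ell$. For $u\in A$ and $z=(f,y)\in Z$ define
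$$
u*z=\bigl((uX+u^2)f,\ uy\bigr)\in V .
$$
Since the characteristic is 2, this product is additive in each
factor. It is one-to-one in $z$ when $u\neq0$, and
\begin{equation}
\label{eq:eval}
(u*z)(a)=u(u+a)\,z(a).
\end{equation}
In particular, $a*z$ vanishes at $a$.

Cut a word $e$ into blocks $e_0,e_1,\ldots\in A$ of $b$ symbols each.
The locator will be $L(e)=\sum_iH_i(e_i)$, for suitable $\F_2$-linear
maps $H_i:A\to V$.

A {\it prefix} of a nonzero $a\in A$ is obtained by keeping an initial
segment of its symbols and replacing the others by zeroes. Denote the
distinct prefixes, in order, by
$$
0=v_0,\ v_1,\ \ldots,\ v_s=a,\qquad s\leq b .
$$
They and their number depend on $a$, although the notation does not
show it. The words $v_1,\ldots,v_s$ are linearly independent over
$\F_2$. If a $b$-burst with fold $a$ has its first nonzero symbol in
block $i$, then block $i+1$ equals $v_t$ for some $t<s$, and block $i$
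equals $a+v_t$. Hence
\begin{equation}
\label{eq:burst}
L(e)=H_i(a+v_t)+H_{i+1}(v_t),
\end{equation}
where the second term is omitted if $t=0$. The task of the locator is
to recover $i$ and $t$ from $a$ and $L(e)$.

\subsection{The construction}

We first choose the steps which lead from one repetition to the next.

\begin{lemma}
\label{lem:basis}
There is an $\F_2$-basis $\delta_1,\ldots,\delta_J$ of $Z$ such that,
for each nonzero $a\in A$, the elements
\begin{equation}
\label{eq:reserved}
v_t(v_t+a)\,\delta_k(a),\qquad 0<t<s,\quad 1\leq k\leq J,
\end{equation}
are nonzero and distinct.
\end{lemma}

\begin{proof}
The factors $v_t(v_t+a)$, $0<t<s$, are nonzero. They are distinct,
since the sum of two of them is
$(v_t+v_{t'})(v_t+v_{t'}+a)\neq0$. Choose the $\delta_k$ one at a
time. For each $a$, the requirement forbids at most
$1+(b-1)^2(k-1)\leq b^2m$ values of $\delta_k(a)$. Evaluation at $a$
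maps $Z$ linearly onto $\K$, so the forbidden fraction of $Z$ is at
most $2^Bb^2m/2^\ell<1/4$. The span of the earlier choices covers at
most half of $Z$. Thus a choice remains.
\end{proof}

Let $Y\subset\K$ consist of 0 and of the elements~(\ref{eq:reserved})
for all nonzero $a$. Then $|Y|\leq2^Bbm<2^{\ell-1}$. The field $\K$
splits into $2^{\ell-1}$ pairs $\{\gamma,\gamma+1\}$, and at least
$2^{\ell-1}-|Y|$ of them are disjoint from $Y$. Put
$$
M=\bigl\lfloor(2^{\ell-1}-|Y|)/b\bigr\rfloor,\qquad R=2M+1 .
$$
Form a table $c(q,t)$, $0\leq q<R$, $0\leq t<b$, as follows. Its last
row is zero. The rest of each column is filled with the elements of
$M$ pairs disjoint from $Y$, no pair being used twice in the table.
All the columns then have the same sum, namely $M\bmod2$.

\begin{lemma}
\label{lem:table}
There are $\F_2$-linear maps $G_q:A\to V$, indexed by $q\in\Z_R$, such
that
$$
\bigl(G_q(a+v_t)+G_{q+1}(v_t)\bigr)(a)=c(q,t)
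$$
for all nonzero $a\in A$, all $q$, and all $0\leq t<s$.
\end{lemma}

\begin{proof}
Fix $a$. As $v_1,\ldots,v_{s-1},a$ are independent, for $0\leq q<R$
there is a linear map $g^a_q:A\to\K$ with $g^a_q(a)=c(q,0)$ and
$$
g^a_q(v_t)=\sum_{i=0}^{q-1}\bigl(c(i,t)+c(i,0)\bigr),\qquad 0\leq t<s .
$$
The columns have equal sums, so the right side vanishes for $q=R$, as
it does for $q=0$. Therefore
$g^a_q(v_t)+g^a_{q+1}(v_t)=c(q,t)+c(q,0)$ for every $q\in\Z_R$, and
hence
$$
g^a_q(a+v_t)+g^a_{q+1}(v_t)=c(q,t).
$$
Let $G_q(u)=(f,0)$, where $f$ is the unique polynomial of degree less
than $2^B$ with $f(0)=0$ and $f(a)=g^a_q(u)$ for all nonzero $a\in A$.
This polynomial depends linearly on $u$.
\end{proof}

Finally, list $Z$ as $z_0,\ldots,z_{2^J-1}$ in the order of a binary
Gray code, so that each $z_p+z_{p+1}$ is one of the $\delta_k$. For
$0\leq p<2^J$ and $0\leq q<R$ define
$$
H_{pR+q}(u)=G_q(u)+u*z_p .
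$$

\begin{theorem}
\label{thm:locator}
For all $b,w\geq1$, all $0<\eps<1$, and every sufficiently large $m$,
this construction gives a $(b,w)$-locator with $m$ checks and length
at least $(1-\eps)2^m$.
\end{theorem}

\begin{proof}
The only burst with fold zero is the zero word. Let $e$ be a burst
with fold $a\neq0$, described by $i=pR+q$ and $t$, and let
$\sigma=L(e)$. By~(\ref{eq:burst}),
\begin{equation}
\label{eq:sigma}
\sigma=G_q(a+v_t)+G_{q+1}(v_t)+a*z_p+\Delta ,
\end{equation}
where $\Delta=v_t*(z_p+z_{p+1})$ if $q=R-1$ and $t>0$, and $\Delta=0$
otherwise. Evaluating at $a$ removes the term $a*z_p$, so
$\sigma(a)=c(q,t)+\Delta(a)$ by Lemma~\ref{lem:table}.

\begin{itemize}
\item If $q<R-1$, then $\sigma(a)=c(q,t)$. This element is outside $Y$
and occurs only once in the table.

\item If $q=R-1$ and $t=0$, then $\sigma(a)=0$.

\item If $q=R-1$ and $t>0$, let $z_p+z_{p+1}=\delta_k$.
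By~(\ref{eq:eval}), $\sigma(a)=v_t(v_t+a)\delta_k(a)$. This is a
nonzero element of $Y$, and it determines $t$ and $k$ by
Lemma~\ref{lem:basis}.
\end{itemize}
Thus $a$ and $\sigma(a)$ determine $q$, $t$, and $\Delta$.
Then~(\ref{eq:sigma}) gives $a*z_p$, hence $z_p$, and hence $p$. So
$L$ is a locator. Its length is $bR\,2^{m-\ell}$, and
by~(\ref{eq:large}),
$$
bR\geq2^\ell-2|Y|-2b\geq2^\ell-2^{B+2}bm\geq(1-\eps)2^\ell .
$$
\end{proof}

\section{Codes for Large Arrays}
\label{sec:large}

We return to the notation of Section~\ref{sec:proj}. Take a
$(b_j,w_j)$-locator from Theorem~\ref{thm:locator} in each direction,
shorten it to length $n_j$, and turn the first one into a corrector by
(f.3). Lemma~\ref{lem:proj} then gives the following theorem, in which
no component code is assumed.

\begin{theorem}
\label{thm:large}
Fix $b_1,\ldots,b_D$ and $0<\eps<1$. If $m_1,\ldots,m_D$ are
sufficiently large and $n_j\leq(1-\eps)2^{m_j}$ for all $j$, then
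there is a binary linear $n_1\times\cdots\times n_D$ code which
corrects a box-error, with redundancy at most $B+m_1+\cdots+m_D$.
\end{theorem}

We apply it to three families of sizes.

\noindent{\bf The sizes of Etzion and Yaakobi:} Let $n_1,\ldots,n_D$
be as in Theorem~\ref{thm:main}, and take $\eps=1/3$ and
$m_1=r_1w_1-B+1$. Since $w_1\geq2$, we have
$n_1<\frac43\,2^{m_1-1}=\frac23\,2^{m_1}$. For $j\geq2$ we have
$n_j\leq\frac12\,2^{m_j}$, whether the denominator is $w_j$ or $b_j$.
So for all large $r_1,m_2,\ldots,m_D$ there is a code with redundancy
at most $r_1w_1+\sum_{j\geq2}m_j+1$. This is the redundancy stated
in~\cite[Theorem~4]{EtYa}.

\noindent{\bf Arbitrary sizes:} Choose $\eps$ with
$(1-\eps)^D\geq1/2$, and let $m_j$ be the least integer with
$n_j\leq(1-\eps)2^{m_j}$. Then $\sum_jm_j<\log N+D+1$. Hence every
array whose sides are all sufficiently long has a code with excess
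redundancy at most $B+D$. This is never larger than~(\ref{eq:EY}),
because $b_1B^{D-2}\geq2^{D-1}$.

\noindent{\bf Optimal sizes:} Let
$n_j=\lfloor(1-\eps)2^{m_j}\rfloor$, with $\eps$ small and the $m_j$
large. Then $\lceil\log N\rceil=\sum_jm_j$, so the excess redundancy
is at most $B$. To see that it cannot be smaller, count the patterns
in a box which meet all $D$ faces through its lowest corner. They
include the $2^{B-1}$ patterns which contain this corner, and the
pattern made of all the other positions. Such a pattern determines its
box. So there are at least
$$
(2^{B-1}+1)\prod_{j=1}^D(n_j-b_j+1)
$$
box-errors. For small $\eps$ and large $m_j$ this number exceeds
$2^{B-1+\sum_jm_j}$. Thus every linear code of this size which
corrects a box-error has redundancy at least $B+\sum_jm_j$.

\section{Conclusion and Open Problems}
\label{sec:conclusion}

The work can be summed up in three points.

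\begin{enumerate}
\item The box-error theorem and the coloring theorem of~\cite{EtYa}
follow by recovering the erroneous positions one coordinate at a time.

\item Interpolation gives locators for every burst length, with no
character sums and no conditions on primitive polynomials.

\item Together they give codes for all large arrays. These are optimal
among linear codes for infinitely many sizes in every dimension
$D\geq2$.
\end{enumerate}

The new locators are very long. For a fixed $\eps$,
condition~(\ref{eq:large}) holds only when $m$ is of order $B2^B$ or
more. For shorter arrays one must still rely on
Theorem~\ref{thm:main} and on whatever component codes are available.
We do not know whether locators of length $2^m/B^{O(1)}$ exist with
$m$ polynomial in $B$.

Our codes are not cyclic, and in one dimension they use one check more
than the optimum codes of~\cite{AMOT}. It would be interesting to save
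this check by an equally elementary argument.

Finally, the term $D$ in the bound $B+D$ comes from rounding each side
separately to a power of 2. Can it be replaced by an absolute constant
for all large arrays?

\end{document}
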